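# Hecke modules and contragredients in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a compact open subgroup of a unimodular locally profinite group $G$, let $W$ be an absolutely irreducible smooth representation of $K$ over any field, and let $V$ be a smooth representation of $G$. Henniart and Sécherre proved that the natural pairing between $\operatorname{Hom}_K(W,V)$ and $\operatorname{Hom}_K(W^\vee,V^\vee)$ is compatible with the Hecke algebra, under hypotheses on $\dim W$ or on the Hecke algebra. We prove that it is always compatible. This gives necessary and sufficient conditions for the pairing to put the two Hecke modules in duality. We also extend their duality theorem for simple types of $\mathrm{GL}_m(D)$ to depth-zero types of all reductive $p$-adic groups, and to Kim–Yu types when the residue field has odd cardinality greater than 3. The main tool is an identity between relative traces taken in two different groups.

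## 1. Introduction

### 1.1. Setting

Let $R$ be a field of characteristic $\ell\ge 0$. Let $G$ be a locally profinite group, $K$ a compact open subgroup, and $(\rho,W)$ an absolutely irreducible smooth $R$-representation of $K$. The Hecke algebra $\mathcal H$ consists of the functions $T:G\to\operatorname{End}_R(W)$ that are supported on finitely many double cosets and satisfy
$$T(kgk')=\rho(k)T(g)\rho(k')\qquad(k,k'\in K).\tag{1}$$
Its product is $(T*T')(g)=\sum_{x\in K\backslash G}T(gx^{-1})T'(x)$.

Let $(\pi,V)$ be a smooth representation of $G$. Then $\operatorname{Hom}_K(W,V)$ is a right $\mathcal H$-module, and $\operatorname{Hom}_K(V,W)=\operatorname{Hom}_K(W^\vee,V^\vee)$ is a left $\mathcal H$-module:
$$\phi T=\sum_{x\in K\backslash G}\pi(x^{-1})\,\phi\,T(x),\qquad T\psi=\sum_{x\in K\backslash G}T(x^{-1})\,\psi\,\pi(x).$$
Composition gives a pairing $\langle\phi,\psi\rangle=\psi\circ\phi\in\operatorname{End}_K(W)=R$, and hence a linear map
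$$\theta_V:\operatorname{Hom}_K(V,W)\longrightarrow\operatorname{Hom}_K(W,V)^*.$$
The pairing is *Hermitian* if $\langle\phi T,\psi\rangle=\langle\phi,T\psi\rangle$ for all $\phi,\psi,T$. This means that $\theta_V$ is $\mathcal H$-linear.

Let $V(\rho)$ and $V_\rho$ be the largest $\rho$-isotypic subrepresentation and quotient of $V|_K$. Following [HS], $V$ is *$W$-semisimple* if $V(\rho)\to V_\rho$ is bijective. It is *strongly $W$-semisimple* if $V|_K=V(\rho)\oplus V'$, where $W$ is not a subquotient of $V'$. The strong property implies the other one, and it passes to direct sums and subquotients [HS, §2.6]. Write $\mathcal C(W)$ for the class of subquotients of representations of $G$ generated by their $\rho$-isotypic component.

### 1.2. Previously known results

Henniart and Sécherre [HS] proved the following.

1. The pairing is Hermitian if $\dim W\ne0$ in $R$ (§3.2). The proof uses that $KgK$ has equally many left and right cosets, that is, that $G$ is unimodular.
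2. The pairing is Hermitian under the following two hypotheses (§3.4).
   - **(H1)** Each double coset supports a subspace of $\mathcal H$ of dimension at most 1.
   - **(H2)** Each nonzero element of $\mathcal H$ supported on one double coset is invertible.
3. If (H1) and (H2) hold and $\operatorname{ind}_K^GW$ is strongly $W$-semisimple, then $\theta_V$ is an isomorphism of $\mathcal H$-modules for all $V\in\mathcal C(W)$ (§3.4). This applies to the simple types of $\mathrm{GL}_m(D)$ constructed in [MS] (§4).

They leave open whether the pairing can fail to be Hermitian (§3.3). They also ask whether (H1) and (H2) force $\operatorname{ind}_K^GW$ to be strongly $W$-semisimple (§3.5).

I know of no later result that removes these hypotheses. Related work treats particular types. Quasi-projectivity of $\operatorname{ind}_K^GW$, which follows from strong $W$-semisimplicity, is known in depth zero [Vi], for $\mathrm{GL}_m(D)$ [MS], and for classical groups [KS]. Tame cuspidal types modulo $\ell$ are treated in [F2]. The Hecke algebras of Kim–Yu types are described in [AFMO], and [DF] reduces tame blocks to depth zero.

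### 1.3. New results

A *brick* of a group $K$ is a finite-dimensional representation $W$ with $\operatorname{End}_K(W)=R$. Finite-dimensional absolutely irreducible representations are bricks.

The algebra $\mathcal H$, its two modules and the pairing make sense for any group $G$, any subgroup $K$ commensurable with all its conjugates, any brick $W$ of $K$, and any representation $V$ of $G$. This includes open subgroups that contain the centre and are compact modulo it. In this generality, put
$$\Delta(g)=\frac{[K:K\cap g^{-1}Kg]}{[K:K\cap gKg^{-1}]}.$$
In the setting of §1.1, $\Delta=1$ exactly when $G$ is unimodular.

**Theorem A.** *In this generality, let $T\in\mathcal H$ be supported on $KgK$, and write $\Delta(g)=r/s$ in lowest terms. Then for all $V,\phi,\psi$,*
$$s\,\langle\phi T,\psi\rangle=r\,\langle\phi,T\psi\rangle .$$
*If $\Delta=1$, or if (H2) holds, then the pairing is Hermitian for every $V$, and $T\mapsto T(1)$ is a trace on $\mathcal H$.*

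Thus for a reductive $p$-adic group the pairing is Hermitian for all $K$, $W$, $V$ and $R$, including $\ell=p$.

**Corollary B.** *In the setting of §1.1, assume that $G$ is unimodular or that (H2) holds.*

1. *For every smooth $V$, the two kernels of the pairing are $\mathcal H$-submodules. The quotient of $\operatorname{Hom}_K(V,W)$ by its kernel is the dual $\mathcal H$-module of the quotient of $\operatorname{Hom}_K(W,V)$ by its kernel.*
2. *The map $\theta_V$ is an isomorphism of $\mathcal H$-modules if and only if $V$ is $W$-semisimple.*
3. *If $\operatorname{ind}_K^GW$ is strongly $W$-semisimple, then $\theta_V$ is an isomorphism of $\mathcal H$-modules for all $V\in\mathcal C(W)$.*
4. *The map $\theta_V$ is an isomorphism of $\mathcal H$-modules for all smooth $V$ if and only if $W$ is projective among smooth representations of $K$.*

Theorem A and Corollary B contain the three general results of §1.2. Section 3.3 extends the formula and the criterion in (2) to irreducible $W$ that are not absolutely irreducible.

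**Theorem C.** *Let $G$ be the group of points of a connected reductive group over a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $R$ be algebraically closed, with $\ell\ne p$. Let $(K,W)$ be a depth-zero type, or a Kim–Yu type with $p$ odd and $q>3$ (see §4.1). Then $\theta_V$ is an isomorphism of $\mathcal H$-modules*

- *for every subquotient $V$ of a direct sum of copies of the smooth induction $\operatorname{Ind}_K^GW$, and in particular for every $V\in\mathcal C(W)$;*
- *for every irreducible smooth $V$.*

Section 5 shows that the hypotheses of Theorem A are needed. It also answers the question of [HS, §3.5] in the negative.

Theorem A follows from a statement about abstract groups. Here $\operatorname{Tr}_H^K(f)=\sum_{x\in K/H}xfx^{-1}$ is the relative trace. On a brick of $K$, its values are scalars.

**Theorem D.** *To each group $K$ and brick $W$ one can attach a positive integer $\delta(K,W)$, depending only on the isomorphism class of the pair, with the following property.*

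*Let $K_1,K_2$ be groups with a common subgroup $H$ of finite index, and let $W_i$ be a brick of $K_i$. Let $r,s$ be the coprime positive integers such that*
$$s\,\frac{[K_1:H]}{\delta(K_1,W_1)}=r\,\frac{[K_2:H]}{\delta(K_2,W_2)}\quad\text{in }\mathbb Q .$$
*Then for all $a\in\operatorname{Hom}_H(W_2,W_1)$ and $b\in\operatorname{Hom}_H(W_1,W_2)$,*
$$s\operatorname{Tr}_H^{K_1}(ab)=r\operatorname{Tr}_H^{K_2}(ba)\quad\text{in }R.$$

When $\ell$ divides $\dim W$, the ordinary trace used in [HS] does not detect scalars. We replace it by a trace on the multiplicity spaces of the sources of $W$.

The tools are classical: Green's vertices, Higman's criterion, the Brauer quotient and Puig's multiplicity modules (see [Th]). Steps 2 and 3 of Proposition 2.1 are close to Knörr's work on simple modules [Kn] and its reformulation by Picaronny and Puig. The new point is the comparison of two different overgroups of $H$.

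## 2. Proof of Theorem D

All subgroups in this section have finite index, and all representations are finite-dimensional. Bricks remain bricks under extension of scalars, so we may assume that $R$ is algebraically closed.

If $\ell=0$, put $\delta(K,W)=\dim W$. Taking ordinary traces gives $\operatorname{Tr}_H^K(f)=[K:H]\operatorname{tr}(f)/\dim W$, and the theorem follows.

From now on $\ell>0$. Elements of $\mathbb Z_{(\ell)}$ are viewed in $R$ by reduction. Write ${}^xf=xfx^{-1}$ and ${}^xL=xLx^{-1}$. Relative traces are transitive, and $\operatorname{Tr}_L^H(cfc')=c\operatorname{Tr}_L^H(f)c'$ when $c,c'$ are $H$-maps. For subgroups $L,L'\le H$ and an $L$-map $f$ between representations of $H$, Mackey's formula reads
$$\operatorname{Tr}_L^H(f)=\sum_{x\in L'\backslash H/L}\operatorname{Tr}_{L'\cap{}^xL}^{L'}({}^xf).\tag{2}$$

### 2.1. A trace that depends only on the subgroup

For representations $X,Y$ of a group $H$, put
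$$I_H(X,Y)=\sum_{L\le H,\ \ell\mid[H:L]}\operatorname{Tr}_L^H\operatorname{Hom}_L(X,Y),\qquad I_H(X)=I_H(X,X).$$
These subspaces are stable under composition with $H$-maps on either side. Call an indecomposable representation $S$ *essential* if $\mathrm{id}_S\notin I_H(S)$.

For $S$ indecomposable, let $\omega_S:\operatorname{End}_H(S)\to R$ be the residue map of this local algebra. Put
$$M_S(X)=\operatorname{Hom}_H(S,X)\big/\{i:\ \omega_S(ji)=0\text{ for all }j\in\operatorname{Hom}_H(X,S)\}.$$
This is an $R$-linear functor of $X$. It takes the value $R$ on $S$, and the value $0$ on every indecomposable not isomorphic to $S$.

Let $M_H(X)$ be the direct sum of the $M_S(X)$ over the isomorphism classes of essential $S$. Its dimension is the number of essential summands in a decomposition of $X$ into indecomposables. For $f\in\operatorname{End}_H(X)$, define
$$t_H(f)=\operatorname{tr}\big(f\mid M_H(X)\big).$$
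By functoriality,
$$t_H(ab)=t_H(ba)\qquad\text{for all $H$-maps } a:Y\to X,\ b:X\to Y.\tag{3}$$

By the Krull–Schmidt theorem, $\operatorname{End}_H(X)/\mathrm{rad}=\prod_S\operatorname{End}_R(M_S(X))$, where $S$ runs over the classes of indecomposable summands of $X$. A primitive idempotent $e$ lies in $I_H(X)$ exactly when $eX$ is not essential. Hence
$$B_H(X):=\operatorname{End}_H(X)/(I_H(X)+\mathrm{rad})=\prod_{S\text{ essential}}\operatorname{End}_R(M_S(X)).$$
The form $t_H$ factors through $B_H(X)$, where it is the sum of the matrix traces of the simple factors. This has three consequences.

- On $\operatorname{End}_H(X)$, the form $t_H$ depends only on this algebra and its ideal $I_H(X)$.
- It is invariant under all $R$-algebra automorphisms of $B_H(X)$.
- It is nonzero whenever $I_H(X)$ is a proper ideal.

### 2.2. The integer $\delta$

Let $W$ be a brick of $K$. Let $A$ be the union of the algebras $\operatorname{End}_L(W)$ over all $L\le K$ of finite index. This is a directed union of subspaces of a finite-dimensional space, so it equals one of its terms. It is stable under conjugation by $K$. The kernel $N$ of the action of $K$ on $A$ is therefore a normal subgroup of finite index. For every $L\le K$,
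$$\operatorname{End}_L(W)=A^L=A^{LN}.$$

Choose $Q$ minimal among the subgroups containing $N$ such that $\operatorname{Tr}_Q^K:A^Q\to R$ is nonzero. Choose $u\in A^Q$ with
$$\operatorname{Tr}_Q^K(u)=1 .$$

The group $Q$ is unique up to conjugacy. Indeed, if $(Q',u')$ is another choice, then (2) gives
$$1=\operatorname{Tr}_{Q'}^K\big(u'\operatorname{Tr}_Q^K(u)\big)=\sum_{x\in Q'\backslash K/Q}\operatorname{Tr}_{Q'\cap{}^xQ}^K(u'\cdot{}^xu).$$
Some term is nonzero, and minimality gives $Q'=Q'\cap{}^xQ={}^xQ$.

Let $N_K(Q)$ be the normalizer of $Q$, and set
$$m=\dim M_Q(W),\qquad \delta=\delta(K,W)=m\,[K:N_K(Q)].$$
This integer depends only on the isomorphism class of $(K,W)$. It is also unchanged when $W$ is twisted by an automorphism of $R$.

**Proposition 2.1.** *We have $m>0$, and $[K:Q]/\delta$ is a unit of $\mathbb Z_{(\ell)}$. If $L$ is contained in a conjugate of $Q$, then*
$$\operatorname{Tr}_L^K(f)=\frac{[K:L]}{\delta}\;t_L(f)\qquad\text{for all }f\in\operatorname{End}_L(W).$$

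*Proof.* Conjugates of $Q$ are equally valid choices of $Q$, so we may assume $L\le Q$.

**Step 1: vanishing.** If $P/N$ is a Sylow $\ell$-subgroup of $Q/N$, then $\operatorname{Tr}_P^K(u)=[Q:P]\ne0$. By minimality, $Q/N$ is an $\ell$-group.

For any $L\le Q$ and $f\in A^L=A^{LN}$, we have $\operatorname{Tr}_L^K(f)=[LN:L]\operatorname{Tr}_{LN}^K(f)$. If $\ell$ divides $[Q:L]$, then either $LN\ne Q$ or $\ell$ divides $[LN:L]$. In both cases the right side vanishes. Thus
$$\operatorname{Tr}_L^K=0\quad\text{whenever }L\le Q\text{ and }\ell\mid[Q:L].\tag{4}$$

It follows that $\operatorname{Tr}_Q^K$ vanishes on $I_Q(W)$, so $u\notin I_Q(W)$. Hence $B:=B_Q(W)$ is nonzero, $m>0$, and $t:=t_Q$ is nonzero.

**Step 2: $\operatorname{Tr}_Q^K$ is proportional to $t$.** The finite group $\Gamma=N_K(Q)/Q$ acts on $A^Q$ and preserves $I_Q(W)$. So it acts on $B$ and preserves $t$. Write $\bar f$ for the image in $B$ of $f\in A^Q$.

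If $x\notin N_K(Q)$, then $Q\cap{}^xQ$ is a proper subgroup of $Q$ containing $N$. Its index in $Q$ is therefore divisible by $\ell$. So (2) gives
$$\operatorname{Tr}_Q^K(f)\cdot1_B=\sum_{\gamma\in\Gamma}{}^\gamma\bar f\qquad(f\in A^Q).$$
Applying this first to $u$ and then to $f$, we get
$$t(f)=t\Big(\bar f\sum_\gamma{}^\gamma\bar u\Big)=t\Big(\sum_\gamma{}^{\gamma^{-1}}\bar f\cdot\bar u\Big)=\operatorname{Tr}_Q^K(f)\,t(u).\tag{5}$$
Since $t\neq0$, it follows that $t(u)\ne0$.

**Step 3: the constant.** Let $\Pi$ be a Sylow $\ell$-subgroup of $\Gamma$. Put $v=\sum_\gamma{}^\gamma\bar u$, where $\gamma$ runs over a set of representatives of $\Pi\backslash\Gamma$. Then
$$\sum_{y\in\Pi}{}^yv=1,\qquad t(v)=[\Gamma:\Pi]\,t(u).$$

The space $M=M_Q(W)$ is the direct sum of the simple $B$-modules, each taken once. So every $R$-algebra automorphism of $B$ is conjugation by an element of $\mathrm{GL}(M)$. This element is unique up to the group $Z\cong(R^\times)^k$ of central units of $B$. We obtain an extension of $\Pi$ by $Z$.

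The group $Z$ is uniquely $\ell$-divisible, so $H^2(\Pi,Z)=0$ and the extension splits. Thus $M$ is an $R\Pi$-module, and
$$\mathrm{id}_M=\sum_{y\in\Pi}yvy^{-1}.\tag{6}$$
By Higman's criterion $M$ is projective. It is therefore free, because $\Pi$ is an $\ell$-group.

Take an $R$-basis $(yw_j)$ of $M$, with $y\in\Pi$ and $1\le j\le m/|\Pi|$. Compare the diagonal entries at $w_j$ in (6). This shows that the diagonal entries of $v$ at the vectors $y^{-1}w_j$, for $y\in\Pi$, add up to 1. Summing over $j$ gives $t(v)=m/|\Pi|$.

Hence $m/|\Gamma|$ lies in $\mathbb Z_{(\ell)}$, and its image in $R$ is $t(u)\ne0$. So $[K:Q]/\delta=|\Gamma|/m$ is a unit of $\mathbb Z_{(\ell)}$, and (5) is the required formula for $L=Q$.

**Step 4: subgroups of $Q$.** If $\ell\mid[Q:L]$, both sides of the formula vanish, by (4) and Step 3.

Suppose that $\ell\nmid[Q:L]$. Then $LN=Q$, since $Q/N$ is an $\ell$-group. So $A^L=A^Q$ and $\operatorname{Tr}_L^K=[Q:L]\operatorname{Tr}_Q^K$. It remains to show that $t_L=t_Q$ on this algebra. By §2.1, it suffices to show that $I_L(W)=I_Q(W)$.

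For $L'\le L$ we have $\operatorname{Tr}_{L'}^Q=[Q:L]\operatorname{Tr}_{L'}^L$ on $A^{L'}$. This gives $I_L(W)\subseteq I_Q(W)$.

Conversely, let $L'\le Q$ have index divisible by $\ell$. By (2), any $\operatorname{Tr}_{L'}^Q(f)$ is a sum of relative traces to $L$ from subgroups $L\cap{}^xL'$ with $x\in Q$. The index of such a subgroup in $Q$ is divisible by $\ell$, hence so is its index in $L$. This gives $I_Q(W)\subseteq I_L(W)$. ∎

### 2.3. Comparing two groups

Choose $Q_i,u_i$ for $(K_i,W_i)$ as above, and put $\delta_i=\delta(K_i,W_i)$. By (2),
$$a=\operatorname{Tr}_{Q_1}^{K_1}(u_1)\,a=\sum_{x\in H\backslash K_1/Q_1}\operatorname{Tr}_{H\cap{}^xQ_1}^H({}^xu_1\cdot a).$$
In the same way, for $L\le H$ and $c\in\operatorname{Hom}_L(W_2,W_1)$,
$$c=\sum_{y\in L\backslash K_2/Q_2}\operatorname{Tr}_{L\cap{}^yQ_2}^L(c\cdot{}^yu_2).$$
So $a$ is a sum of maps $\operatorname{Tr}_L^H(c)$ in which $L$ lies both in a $K_1$-conjugate of $Q_1$ and in a $K_2$-conjugate of $Q_2$.

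By linearity we may assume that $a$ is one such map. Proposition 2.1 then gives
$$\operatorname{Tr}_H^{K_1}(ab)=\operatorname{Tr}_L^{K_1}(cb)=\frac{[K_1:L]}{\delta_1}\,t_L(cb),$$
$$\operatorname{Tr}_H^{K_2}(ba)=\operatorname{Tr}_L^{K_2}(bc)=\frac{[K_2:L]}{\delta_2}\,t_L(bc).$$
By (3), $t_L(cb)=t_L(bc)$. Both coefficients lie in $\mathbb Z_{(\ell)}$, where they satisfy $s[K_1:L]/\delta_1=r[K_2:L]/\delta_2$. This proves Theorem D. ∎

## 3. Hecke modules

### 3.1. Proof of Theorem A

Let $E:G\to\operatorname{End}_R(W)$ be any function satisfying (1), with no condition on its support. Put $H=K\cap g^{-1}Kg$. Decomposing $KgK$ into right cosets and into left cosets gives, as in [HS, §3.2],
$$(E*T)(1)=\operatorname{Tr}_H^K\big(E(g^{-1})T(g)\big),\qquad (T*E)(1)=\operatorname{Tr}_{gHg^{-1}}^K\big(T(g)E(g^{-1})\big).$$

Take $(K_1,W_1)=(K,W)$. Take $K_2=g^{-1}Kg$, acting on $W_2=W$ by $k\mapsto\rho(gkg^{-1})$. By (1),
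$$a=E(g^{-1})\in\operatorname{Hom}_H(W_2,W_1),\qquad b=T(g)\in\operatorname{Hom}_H(W_1,W_2).$$
The two expressions above are $\operatorname{Tr}_H^{K_1}(ab)$ and $\operatorname{Tr}_H^{K_2}(ba)$.

The pairs $(K_i,W_i)$ are isomorphic, so they have the same $\delta$. Moreover $[K_1:H]/[K_2:H]=\Delta(g)$. Theorem D therefore gives
$$s\,(E*T)(1)=r\,(T*E)(1).\tag{7}$$
For $E(x)=\psi\,\pi(x)\,\phi$, this is the formula of Theorem A.

If $\Delta=1$, then $r=s=1$. If (H2) holds and $T\ne0$, then (7) with $E=T^{-1}$ gives $r=s$ in $R$. This common value is nonzero because $r$ and $s$ are coprime.

In both cases $(E*T)(1)=(T*E)(1)$ for all $E$, and by linearity for all $T\in\mathcal H$. This proves the remaining assertions. ∎

### 3.2. Proof of Corollary B

By Theorem A, $\theta_V$ is $\mathcal H$-linear and both kernels of the pairing are submodules. Since $V_\rho$ is a direct sum of copies of $W$,
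$$\operatorname{Hom}_K(V,W)=\operatorname{Hom}_K(V_\rho,W)=\operatorname{Hom}_K(W,V_\rho)^*.$$
As in [HS, §2.3], this identifies $\theta_V$ with the transpose of
$$j:\operatorname{Hom}_K(W,V)=\operatorname{Hom}_K(W,V(\rho))\longrightarrow\operatorname{Hom}_K(W,V_\rho).$$

The left kernel of the pairing is $\ker j$, and the image of $\theta_V$ is its annihilator. This proves (1).

The map $\theta_V$ is bijective exactly when $j$ is, which happens exactly when $V(\rho)\to V_\rho$ is bijective. This proves (2).

Every $V\in\mathcal C(W)$ is a subquotient of a direct sum of copies of $\operatorname{ind}_K^GW$. Strong $W$-semisimplicity passes to sums and subquotients, so (3) follows from (2).

For (4), suppose first that $W$ is projective. Let $X\subseteq V$ be a finite-dimensional $K$-subrepresentation. Both $X$ and $W$ factor through some finite quotient of $K$. Over that quotient, $W$ is projective and hence also injective. So $X=X(\rho)\oplus X'$, where $X'$ is the largest subrepresentation with no composition factor $W$. These decompositions are compatible with inclusions. Therefore $V$ is strongly $W$-semisimple, and (2) applies.

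Conversely, suppose that $\theta_V$ is always bijective. Every smooth representation $X$ of $K$ is a direct summand of $(\operatorname{ind}_K^GX)|_K$. So the analogous map $\theta_X$ is bijective. If $\psi:X\to W$ is surjective, there is then a $\phi$ with $\psi\phi\in R^\times$. Thus $\psi$ splits, and $W$ is projective. ∎

### 3.3. Irreducible representations over non-closed fields

Let $K$ be compact open and let $W$ be any irreducible smooth representation of $K$. Put $D=\operatorname{End}_K(W)$. We define a nonzero linear form $\lambda:D\to R$.

If $\ell=0$, let $\lambda=\operatorname{tr}_W/\dim W$.

If $\ell>0$, recall that $W$ factors through a finite group. So $D$ is a finite Galois extension of $R$, and $W\otimes\bar R$ is the direct sum of $[D:R]$ pairwise non-isomorphic, Galois-conjugate, irreducible representations $W^{(i)}$. Let $\lambda$ be the field trace.

Define $\langle\phi,\psi\rangle=\lambda(\psi\phi)$.

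**Proposition 3.1.** *The formula of Theorem A holds for this pairing. If $G$ is unimodular, $\theta_V$ is an isomorphism of $\mathcal H$-modules exactly when $V(\rho)\to V_\rho$ is bijective.*

*Proof.* Keep the notation of §3.1. If $\ell=0$, the formula follows by taking ordinary traces. If $\ell>0$, write $a$ and $b$ as block matrices over $\bar R$. Then
$$\lambda\operatorname{Tr}_H^{K_1}(ab)=\sum_{i,j}\operatorname{Tr}_H^{K_1}(a_{ij}b_{ji}),\qquad \lambda\operatorname{Tr}_H^{K_2}(ba)=\sum_{i,j}\operatorname{Tr}_H^{K_2}(b_{ji}a_{ij}).$$
All the $W^{(i)}$ have the same $\delta$. So Theorem D applies term by term, with the same $r$ and $s$.

Finally, $\lambda$ identifies the $D$-dual of any $D$-vector space with its $R$-dual. So $\theta_V$ is again the transpose of $j$. ∎

## 4. Proof of Theorem C

Reductive $p$-adic groups are unimodular. By Corollary B, it remains only to prove $W$-semisimplicity. The Mackey-theoretic argument follows the pattern of [Vi], [MS], [KS] and [F2].

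### 4.1. The types

We use the same letter for a reductive group and its group of rational points.

Let $G^0$ be connected reductive, $S$ a maximal split torus, and $x$ a point of the apartment of $S$ in the enlarged building. Let $G^0_{x,0}$ be the parahoric subgroup at $x$, and $G^0_{x,0+}$ its pro-unipotent radical. Let $\Psi_x$ be the finite set of affine roots vanishing at $x$.

Let $M\supseteq S$ be the Levi subgroup whose roots are those in the span of the gradients of $\Psi_x$ [MP, §6.3]. Let $M_x$ be the stabilizer of $x$ in $M$. Take
$$K^0=G^0_{x,0}\qquad\text{or}\qquad K^0=M_x\,G^0_{x,0}.$$
Let $\sigma$ be an irreducible representation of $K^0/G^0_{x,0+}$ whose restriction to $G^0_{x,0}/G^0_{x,0+}$ is cuspidal. When $G=G^0$, we call $(K^0,\sigma)$ a *depth-zero type*. No restriction on $G$ or $q$ is made in this case.

For a *Kim–Yu type* ([Yu], [KY]; see [F2] for coefficients in $R$), one is also given:

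- a sequence $G^0\subsetneq\dots\subsetneq G^d=G$ of twisted Levi subgroups that split over a tame extension;
- real numbers $0<r_0<\dots<r_{d-1}$;
- smooth characters $\chi_i$ of $G^i$ for $0\le i\le d$, with $\chi_i$ being $G^{i+1}$-generic of depth $r_i$ at $x$ for $i<d$.

Yu's construction gives pro-$p$ subgroups $J^i_+\subseteq J^i\subseteq G^i$ for $1\le i\le d$, characters $\hat\chi_{i-1}$ of $J^i_+$, and groups
$$K=K^0J^1\cdots J^d,\qquad P=G^0_{x,0+}J^1\cdots J^d.$$
The group $P$ is an open normal pro-$p$ subgroup of $K$, and $K/P=K^0/G^0_{x,0+}$. The construction also gives Heisenberg–Weil representations $\kappa_1,\dots,\kappa_d$ of $K$. The type is $(K,W)$, where
$$W=\kappa\otimes\sigma,\qquad\kappa=\chi_d\otimes\kappa_1\otimes\dots\otimes\kappa_d .$$
We treat depth-zero types as the case $d=0$, $\kappa=1$.

We use the following facts.

- **(Y1)** The group $J^i$ acts irreducibly on $\kappa_i$, and $J^i_+$ acts on it by $\hat\chi_{i-1}$. The group $J^j$ acts on $\kappa_i$ by $\chi_{i-1}$ if $j<i$, and trivially if $j>i$ ([Yu, §§4, 11]; [F1, §2]).
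- **(Y2)** If $g\in G^i$ intertwines $\hat\chi_{i-1}|_{J^i_+}$, then $g\in J^iG^{i-1}J^i$ [Yu, Theorem 9.4].
- **(Y3)** If $g\in G^{i-1}$, then $\dim\operatorname{Hom}_{J^i\cap{}^gJ^i}(\kappa_i,{}^g\kappa_i)=1$ [Yu, Proposition 12.3].

These facts concern representations of pro-$p$ groups, so they hold over $R$ as over $\mathbb C$. We do not use the statements of [Yu, §14] that were disproved in [F1]. By (Y1), $\kappa|_P$ is irreducible.

We also use two standard facts of Bruhat–Tits theory (see [Mo], [MP]).

- **(B1)** $G^0=G^0_{x,0}\,N_{G^0}(S)\,G^0_{x,0}$.
- **(B2)** For $x,y$ in the apartment of $S$, the image of $G^0_{x,0}\cap G^0_{y,0}$ in $G^0_{y,0}/G^0_{y,0+}$ is a parabolic subgroup. Its unipotent radical is the image of $G^0_{x,0+}\cap G^0_{y,0}$. The roots of this radical are the gradients of the $a\in\Psi_y$ with $a(x)>0$.

### 4.2. The Mackey components

For a smooth representation $X$ of $K$, put $\mathsf F(X)=\operatorname{Hom}_P(\kappa,X)$. This is a representation of the finite group $K/P$.

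Since $P$ is pro-$p$, the functor $\mathsf F$ is exact and commutes with direct sums. We also have a $K$-stable decomposition
$$X=(\kappa\otimes\mathsf F(X))\oplus X'',$$
where $X''|_P$ does not contain $\kappa|_P$. For each irreducible representation $\sigma'$ of $K/P$, the representation $\kappa\otimes\sigma'$ is irreducible. Hence *if $\mathsf F(X)$ is semisimple, then $X$ is strongly $W$-semisimple.*

For $g\in G$, put $X_g=\operatorname{Ind}_{K\cap{}^gK}^K{}^gW$. Up to isomorphism it depends only on $KgK$.

**Lemma 4.1.** *The representation $\mathsf F(X_g)$ is zero or irreducible.*

*Proof.* Since $P$ is normal in $K$,
$$\mathsf F(X_g)=\operatorname{Ind}_{(K\cap{}^gK)P/P}^{K/P}\,Y_g,\qquad Y_g=\operatorname{Hom}_{P\cap{}^gK}(\kappa,{}^gW).\tag{8}$$
Assume that this is nonzero.

**Step 1: we may take $g\in N_{G^0}(S)$.** Suppose that $g\in G^i$ with $i\ge1$. By (Y1), the group $J^i_+$ acts on both $\kappa$ and $W$ by $\hat\chi_{i-1}\prod_{j\ge i}\chi_j$. Since $Y_g\ne0$, the element $g$ intertwines this character.

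The factor $\prod_{j\ge i}\chi_j$ is a character of $G^i$. So $g$ intertwines $\hat\chi_{i-1}|_{J^i_+}$. By (Y2), the double coset $KgK$ meets $G^{i-1}$. Descending induction on $i$, followed by (B1), proves the claim.

Put $y=gx$. This point lies in the apartment of $S$.

**Step 2: the shape of $Y_g$.** Let $\Lambda=\operatorname{Hom}_{P\cap{}^gP}(\kappa,{}^g\kappa)$. By (Y1), the group $J^j\cap{}^gJ^j$ acts trivially on $\operatorname{Hom}_R(\kappa_i,{}^g\kappa_i)$ for $i\ne j$. Hence
$$\Lambda\subseteq\bigotimes_{i=1}^d\operatorname{Hom}_{J^i\cap{}^gJ^i}(\kappa_i,{}^g\kappa_i),$$
and $\dim\Lambda\le1$ by (Y3).

The group ${}^gP$ acts trivially on ${}^g\sigma$, so $Y_g\subseteq\Lambda\otimes{}^g\sigma$. Thus $\Lambda$ is a line. The group $K\cap{}^gK$ normalizes $P\cap{}^gP$, so it acts on $\Lambda$ by a character $\xi$. As representations of $K\cap{}^gK$,
$$Y_g=(\xi\otimes{}^g\sigma)^{P\cap{}^gK}.\tag{9}$$

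**Step 3: $\Psi_x=\Psi_y$.** Let $U=G^0_{x,0+}\cap G^0_{y,0}$, which is contained in $P\cap{}^gK$. Let $\bar U$ be its image in $G^0_{y,0}/G^0_{y,0+}$. We claim that $U\cap\ker\xi$ maps onto $\bar U$.

If $d=0$, then $\xi=1$ and the claim is clear. Otherwise $q>3$, and we use commutators; the same hypothesis plays a similar role in [FS]. The maximal compact subgroup $S_0$ of $S$ lies in $G^0_{x,0}\cap G^0_{y,0}$ and normalizes $U$. So $[S_0,U]\subseteq U\cap\ker\xi$.

The group $\bar U$ has an $S_0$-stable normal series whose quotients are $\mathbb F_q$-vector spaces. On each quotient, $S_0$ acts by the reduction of a root $\alpha$. This reduction is nontrivial, because $\alpha(\alpha^\vee(z))=z^2$ and $q>3$. So commutators with $S_0$ fill every quotient of the series. This proves the claim.

By (9), ${}^g\sigma$ now has a nonzero $\bar U$-fixed vector. Cuspidality and (B2) force $\bar U=1$. As $\Psi_y=-\Psi_y$, this means that $\Psi_y\subseteq\Psi_x$. Since $\Psi_y=g\Psi_x$ has the same cardinality as $\Psi_x$, the two sets are equal.

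**Step 4: conclusion.** By (B2), the group $G^0_{x,0}\cap G^0_{y,0}$ maps onto the reductive quotients at both $x$ and $y$.

The equality $g\Psi_x=\Psi_x$ shows that $g$ normalizes $M$. Every root of $M$ vanishes on $y-x$, so $y-x$ is a real cocharacter of the split centre of $M$. Hence ${}^g(M_x)=M_y=M_x$.

For either choice of $K^0$, it follows that $K\cap{}^gK$ maps onto both $K/P$ and ${}^gK/{}^gP$. The first surjection and (8) give $\mathsf F(X_g)=Y_g$. The second shows that $\xi\otimes{}^g\sigma$ is irreducible under $K\cap{}^gK$. Its nonzero subrepresentation $Y_g$ is therefore irreducible. ∎

### 4.3. End of the proof

The restriction of $\operatorname{Ind}_K^GW$ to $K$ embeds in $\prod_{g\in K\backslash G/K}X_g$. So $\mathsf F(\operatorname{Ind}_K^GW)$ embeds in $\prod_g\mathsf F(X_g)$. By Lemma 4.1 it is killed by the radical of $R[K/P]$, and hence it is semisimple.

By exactness, $\mathsf F(V)$ is semisimple for every subquotient $V$ of a direct sum of copies of $\operatorname{Ind}_K^GW$. Such a $V$ is strongly $W$-semisimple, and Corollary B(2) applies. This covers $\mathcal C(W)$, because $\operatorname{ind}_K^GW\subseteq\operatorname{Ind}_K^GW$.

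Finally, let $V$ be irreducible. If $\operatorname{Hom}_K(W,V)\ne0$, then $V$ is a quotient of $\operatorname{ind}_K^GW$. If $\operatorname{Hom}_K(V,W)\ne0$, then $V$ embeds in $\operatorname{Ind}_K^GW$. In the remaining case, the source and target of $\theta_V$ are both zero. ∎

The hypothesis $q>3$ was used only in Step 3. For positive-depth types with $q=3$, the pairing is Hermitian by Theorem A, but we do not prove here that it is nondegenerate.

## 5. Examples

**5.1. A case outside the earlier criteria.** Let $G=\mathrm{GL}_2(F)$ and $K=\mathrm{GL}_2(\mathcal O_F)$, with $q>2$. Let $R$ be algebraically closed, of odd characteristic $\ell$ dividing $q+1$. Let $W$ be the inflation of the principal series of $\mathrm{GL}_2(\mathbb F_q)$ attached to two distinct characters of $\mathbb F_q^\times$.

Then $W$ is irreducible, and $\dim W=q+1$ is zero in $R$. The intertwining space of $\operatorname{diag}(\varpi,1)$ is the space of torus-equivariant maps between two Jacquet modules of $W$. It has dimension 2, so (H1) fails. Neither criterion of §1.2 applies.

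However, $W$ is projective, because it is induced from an Iwahori subgroup, whose pro-order is prime to $\ell$. By Corollary B(4), $\theta_V$ is an isomorphism of $\mathcal H$-modules for every smooth $V$.

**5.2. The factor $\Delta$ is needed.** Take $V$ and $W$ trivial, $\phi=\psi=1$, and $T$ the characteristic function of $KgK$. Then
$$\langle\phi T,\psi\rangle=[K:K\cap g^{-1}Kg],\qquad\langle\phi,T\psi\rangle=[K:K\cap gKg^{-1}].$$
For $G=\mathbb Q_p\rtimes p^{\mathbb Z}$, $K=\mathbb Z_p$ and $g$ a generator of $p^{\mathbb Z}$, these numbers are $1$ and $p$ in some order. So for non-unimodular groups the pairing need not be Hermitian, even over $\mathbb C$.

**5.3. Bricks cannot be replaced by indecomposable representations.** Let $\ell=2$ and $G=S_3$. Let $K$ be a subgroup of order 2, and $W=RK$. Then $\operatorname{End}_K(W)$ is local, with residue map $\omega$ to $R$, and $\mathcal H\cong RG$.

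The form $T\mapsto\omega(T(1))$ is the sum of the coefficients on $K$. It is not a trace, because $K$ is not a union of conjugacy classes. So (7) fails if one replaces scalars by residues.

**5.4. The question of [HS, §3.5].** Let $q\ge4$, $R=\mathbb F_q$ and $G=\mathrm{SL}_2(\mathbb F_q)$. Let $K$ be the upper triangular subgroup. Let $W$ be the character $\chi$ of $K$ given by the top left entry.

Since $\chi\ne\chi^{-1}$, the nontrivial Bruhat cell supports no nonzero element of $\mathcal H$. So $\mathcal H=R$, and (H1) and (H2) hold.

The standard representation $V=\mathbb F_q^2$ is generated by its first coordinate line, which is isomorphic to $W$. Hence $V\in\mathcal C(W)$ and $\operatorname{Hom}_K(W,V)\neq0$. The coinvariants of $V$ under the unipotent radical of $K$ form the character $\chi^{-1}$, so $\operatorname{Hom}_K(V,W)=0$.

By Corollary B(3), $\operatorname{ind}_K^GW$ is not strongly $W$-semisimple. Thus (H1) and (H2) imply neither strong $W$-semisimplicity nor duality on $\mathcal C(W)$.

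## References

- **[AFMO]** J. D. Adler, J. Fintzen, M. Mishra, K. Ohara, *Structure of Hecke algebras arising from types*, arXiv:2408.07801; *Reduction to depth zero for tame $p$-adic groups via Hecke algebra isomorphisms*, arXiv:2408.07805.
- **[DF]** J.-F. Dat, J. Fintzen, *Parametrization and reduction to depth zero of $\overline{\mathbb Z}[1/p]$-blocks of tame $p$-adic groups*, arXiv:2602.12333.
- **[F1]** J. Fintzen, *On the construction of tame supercuspidal representations*, Compos. Math. 157 (2021); arXiv:1908.09819.
- **[F2]** J. Fintzen, *Tame cuspidal representations in non-defining characteristics*, Michigan Math. J. 72 (2022); arXiv:1905.06374.
- **[FS]** J. Fintzen, D. Schwein, *Construction of tame supercuspidal representations in arbitrary residue characteristic*, preprint, 2025.
- **[HS]** G. Henniart, V. Sécherre, *Types et contragrédientes*, Canad. J. Math. 66 (2014); arXiv:1302.1672. Section numbers refer to the arXiv text.
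- **[Kn]** R. Knörr, *On the vertices of irreducible modules*, Ann. of Math. 110 (1979).
- **[KS]** R. Kurinczuk, S. Stevens, *Cuspidal $\ell$-modular representations of $p$-adic classical groups*, J. Reine Angew. Math. 764 (2020); arXiv:1509.02212.
- **[KY]** J.-L. Kim, J.-K. Yu, *Construction of tame types*, in Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, 2017.
- **[Mo]** L. Morris, *Tamely ramified intertwining algebras*, Invent. Math. 114 (1993).
- **[MP]** A. Moy, G. Prasad, *Jacquet functors and unrefined minimal $K$-types*, Comment. Math. Helv. 71 (1996).
- **[MS]** A. Mínguez, V. Sécherre, *Types modulo $\ell$ pour les formes intérieures de $\mathrm{GL}_n$ sur un corps local non archimédien*, Proc. London Math. Soc. 109 (2014), 823–891.
- **[Th]** J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.
- **[Vi]** M.-F. Vignéras, *Irreducible modular representations of a reductive $p$-adic group and simple modules for Hecke algebras*, European Congress of Mathematics (Barcelona, 2000), Progr. Math. 201, 2001, 117–133.
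- **[Yu]** J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001), 579–622.
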